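\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\renewcommand\ge\geqslant
\newcommand{\defeq}{\mathrel{:=}}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}
\newcommand{\ta}{\tilde a}
\newcommand{\tb}{\tilde b}
\newcommand{\tbeta}{\tilde\beta}
\newcommand{\tgamma}{\tilde\gamma}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\arraystretch}{1.25}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rational morphisms of gDH systems]{Rational morphisms of generalized
Darboux--Halphen systems:\\ an algebraic proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
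Maier showed that each of the seven classical coverings behind the
transformations of the Gauss function ${}_2F_1$ induces a rational
solution-preserving map between generalized Darboux--Halphen (gDH) systems.
His proof goes through the integration of these systems by Papperitz
equations.  A short algebraic proof is given here.  The failure of the map
to preserve solutions is measured by a single rational function, which is
shown to be a quadratic polynomial vanishing on three planes, and hence
zero.  One argument serves for all the coverings and all parameter values.
It also shows that Maier's sufficient conditions on the parameters are
necessary, and it applies to his four semiclassical and nonclassical
coverings.
\end{abstract}

\maketitle

\section{Introduction: gDH Systems and Their Morphisms}
\label{sec:intro}

A \emph{generalized Darboux--Halphen} (gDH) \emph{system} is a quadratic
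differential system $\dot x=Q(x)$ on $\CC^3$ with components
\begin{equation}
\label{eq:gDH}
Q_i(x)=a_i(x_i-x_j)(x_i-x_k)+(b_1\,x_2x_3+b_2\,x_3x_1+b_3\,x_1x_2)-c\,x_jx_k .
\end{equation}
Here and below, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and the seven
parameters $a_i,b_i,c$ are arbitrary complex numbers.  The class was
introduced by Maier~\cite{Maier}.  The case $b_1=b_2=b_3=c/2$ is the
Darboux--Halphen (DH) system, which was integrated by
Halphen~\cite{Halphen} in terms of hypergeometric functions.

Let $\dot{\tx}=\tilde Q(\tx)$ be a second gDH system.  Every quantity
belonging to it will carry a tilde.  A rational map $x=\Phi(\tx)$ is
\emph{solution-preserving}, or a \emph{morphism}, if it takes each local
solution of $\dot{\tx}=\tilde Q(\tx)$ that avoids its poles to a solution of
$\dot x=Q(x)$.  Equivalently, $\dot x_i=Q_i(x)$ holds for $i=1,2,3$ as an
identity in the field $\CC(\tx_1,\tx_2,\tx_3)$, the dot now being the
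derivation $\sum_p\tilde Q_p\,\partial/\partial\tx_p$.

Harnad and McKay~\cite{HM} found morphisms between particular DH systems by
differentiating the rational relations between modular functions.  The main
theorem of~\cite{Maier}, Theorem~3.1 there, extends these to multiparameter
families of gDH systems.  It attaches an explicit morphism to each of the
seven coverings
$\mathbf2,\mathbf3,\mathbf4,\mathbf6,\mathbf6_{\mathbf c},\mathbf3_{\mathbf c},
\mathbf4_{\mathbf{bq}}$ of the Riemann sphere that occur in Goursat's
transformations of~${}_2F_1$~\cite{Goursat}.  The proof in~\cite{Maier} first
integrates generic gDH systems parametrically by means of Papperitz
equations.  It then lifts these equations and their shifted exponents along
the covering, and reaches the degenerate systems and solutions by
continuity.  A variant based on generalized Schwarzian equations is outlined
there too.  One could instead substitute each map into~\eqref{eq:gDH}, which
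leaves three rational identities per covering to be expanded, in three
variables and up to five parameters.  We know of no other proof of the
theorem in its full generality.

The results of this paper are as follows.

\smallskip
(1)\quad Every identity $H_1+H_2+H_3=0$ among binary forms with a suitable
pattern of factors yields a morphism of gDH systems, provided that the
parameters obey one linear rule (Theorem~\ref{thm:general}).  The proof uses
only logarithmic differentiation and divisibility of polynomials.  No
differential equation is solved, and no parameter is assumed generic.

\smallskip
(2)\quad Maier's theorem, restated as Theorem~\ref{thm:maier}, follows by
comparing tables.  No result of~\cite{Maier} is used in the proof.

\smallskip
(3)\quad The linear rule is also necessary (Proposition~\ref{prop:converse}),
and it covers the four further coverings treated in
\cite[Theorem~3.2]{Maier}.  These complements, in \S\,\ref{sec:complements},
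are not needed for (1) and~(2).

\smallskip
Several ingredients are borrowed.  Formula~\eqref{eq:Phi} for the map is a
homogeneous form of one that Maier derives in the course of his proof.  The
operator~$\delta$ appears, up to sign, in his Theorem~3.2, and he notes that
the differences $x_j-x_k$ are Darboux polynomials.  The use of logarithmic
derivatives as variables goes back to Halphen and Brioschi~\cite{Brioschi},
and additional variables like our~$\xi_L$, attached to additional points of
the sphere, were used by Ohyama~\cite{Ohyama}.  Lemma~\ref{lem:map}(b) is the
Wronskian argument for the Stothers--Mason inequality~\cite{Mason,Stothers},
in the case of equality.  Our contribution is the direct proof that the map
preserves solutions.

\section{Morphisms from Polynomial Identities}
\label{sec:general}

\subsection{The planes of coincidence}

For the system~\eqref{eq:gDH}, put $y_i\defeq x_j-x_k$ and
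\begin{gather*}
\ell(x)\defeq a_1x_1+a_2x_2+a_3x_3,\qquad \gamma\defeq c-a_1-a_2-a_3,\\
\beta_i\defeq b_j+b_k-c,\qquad
\sigma\defeq b_1+b_2+b_3-c=\tfrac12(\beta_1+\beta_2+\beta_3+c).
\end{gather*}
Only two facts about gDH systems are needed.  The first implies that each
plane $y_i=0$ is invariant, and the second describes the motion on it.

\begin{lemma}
\label{lem:planes}
{\rm(a)} $Q_j-Q_k=\bigl(\ell(x)+\gamma x_i\bigr)\,y_i$.

{\rm(b)} $Q_j=\sigma x_j^2+\beta_i\,x_j(x_i-x_j)+y_i\Lambda(x)$ for some
linear form~$\Lambda$.
\end{lemma}

\begin{proof}
By~\eqref{eq:gDH}, $Q_j-Q_k=y_i\,[a_j(x_j-x_i)+a_k(x_k-x_i)+c\,x_i]$, which
is~(a).  Setting $x_k=x_j$ reduces $Q_j$ to $b_ix_j^2+\beta_ix_ix_j$, and
$b_i+\beta_i=\sigma$.  This gives~(b).
\end{proof}

\subsection{From a covering to a map}

Since $\ty_1+\ty_2+\ty_3=0$, a homogeneous polynomial in $\ty_1,\ty_2,\ty_3$
is a binary form, and so is a product of linear forms.  Proportional linear
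factors will be identified.

\begin{definition}
\label{def:admissible}
Let $H_1,H_2,H_3$ be pairwise coprime forms of degree~$d$ in
$\ty_1,\ty_2,\ty_3$, with $H_1+H_2+H_3=0$.  The triple is \emph{admissible}
if the distinct linear factors of $H_1H_2H_3$ are $\ty_1,\ty_2,\ty_3$ and
$d-1$ others, each of the others having multiplicity at least~$2$.  These
$d-1$ factors are called \emph{ordinary}, and their product is denoted
by~$U$.  The multiplicity of any factor~$L$ is denoted by~$e_L$.
\end{definition}

Such a triple is the homogeneous form of a covering $t=R(\tilde t)$, with
$\tilde t=-\ty_1/\ty_3$ and $R=-H_1/H_3$.  To obtain a map from it, use the
derivation
\[
\delta\defeq-\tx_2\tx_3\frac{\partial}{\partial\tx_1}
-\tx_3\tx_1\frac{\partial}{\partial\tx_2}
-\tx_1\tx_2\frac{\partial}{\partial\tx_3},
\qquad\text{for which}\qquad \delta\ty_p=\tx_p\ty_p\quad(p=1,2,3).
\]
For each factor $L$ let $\xi_L\defeq\delta L/L$, so that
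$\xi_{\ty_p}=\tx_p$.  Define $x=\Phi(\tx)$ by
\begin{equation}
\label{eq:Phi}
x_i\defeq\frac1d\,\frac{\delta H_i}{H_i}=\frac1d\sum_{L\mid H_i}e_L\,\xi_L .
\end{equation}
Each $x_i$ is homogeneous of degree~$1$.  Its poles are at most simple, and
lie on the planes $L=0$ with $L$ an ordinary factor of~$H_i$.  In particular,
$Ux_i$ is a polynomial.

\begin{remark*}
When the $\tx_p$ are distinct, $\xi_L$ is the image of the zero of~$L$ under
the M\"obius transformation that sends $0,1,\infty$ to $\tx_1,\tx_2,\tx_3$.
Thus $x_1,x_2,x_3$ are the centroids of the images of the three fibers
$R^{-1}(0),R^{-1}(1),R^{-1}(\infty)$.
\end{remark*}

\begin{lemma}
\label{lem:map}
{\rm(a)} Suppose that $L=\ty_p$ divides~$H_i$.  On the plane $\ty_p=0$, let
$v$ be the common value of the two coordinates other than~$\tx_p$, and let
$w\defeq\tx_p-v$.  Then on this plane,
\[
x_j=x_k=v,\qquad x_i=v+(e_L/d)\,w .
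\]

{\rm(b)} There is a constant $\kappa\neq0$ such that $y_i=\kappa H_i/U$ for
$i=1,2,3$.
\end{lemma}

\begin{proof}
(a) Any other factor $L'$ is a linear combination of the two $\ty_q$ with
$q\neq p$.  So on the plane $\delta L'=vL'$, i.e., $\xi_{L'}=v$, while
$\xi_L=v+w$.  Substitute these values into~\eqref{eq:Phi}.

(b) Applying $\delta$ to $H_1+H_2+H_3=0$ gives $x_1H_1+x_2H_2+x_3H_3=0$.
Hence
\[
y_iH_j-y_jH_i=x_iH_i+x_jH_j-x_k(H_i+H_j)=0,
\]
so that $\kappa\defeq Uy_i/H_i$ does not depend on~$i$.  As $Uy_i$ is a
polynomial, the denominator of~$\kappa$ divides each of the coprime
forms~$H_i$.  Thus $\kappa$ is a polynomial.  Being homogeneous of degree
$(d-1)+1-d=0$, it is constant, and it is nonzero by~(a).
\end{proof}

\subsection{The map preserves solutions}

Attach to each of the $d+2$ factors a pair of parameters of the upper
system:
\[
(\ta_L,\tbeta_L)\defeq
\begin{cases}
(\ta_p,\tbeta_p), & \text{if } L=\ty_p,\\
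(-\tgamma,0), & \text{if $L$ is ordinary}.
\end{cases}
\]

\begin{theorem}
\label{thm:general}
Let $H_1,H_2,H_3$ be an admissible triple of degree~$d$.  If $c=\tilde c$ and
\begin{equation}
\label{eq:rule}
(\ta_L,\tbeta_L)=\frac{e_L}{d}\,(a_i,\beta_i)
\qquad\text{whenever } L\mid H_i,
\end{equation}
then the map~\eqref{eq:Phi} is solution-preserving from
$\dot{\tx}=\tilde Q(\tx)$ to $\dot x=Q(x)$.
\end{theorem}

\begin{proof}
Summing~\eqref{eq:rule} over all factors gives
$\sum\ta_p-(d-1)\tgamma=\sum a_i$ and $\sum\tbeta_p=\sum\beta_i$.  Also,
$\ell(x)=\sum_L\ta_L\xi_L$ by \eqref{eq:Phi} and~\eqref{eq:rule}.  Since
$c=\tilde c$, these three equations say that
\begin{equation}
\label{eq:sums}
\gamma=d\,\tgamma,\qquad \sigma=\tilde\sigma,\qquad
\ell(x)=\tilde\ell(\tx)-\tgamma\,\delta U/U .
\end{equation}
Let $D_i\defeq\dot x_i-Q_i(x)$.  It is a rational function of~$\tx$,
homogeneous of degree~$2$, with poles at most on $U=0$.  We show that (I)~the
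three $D_i$ are equal, (II)~their common value~$D$ is a polynomial, and
(III)~$D$ vanishes on each plane $\ty_p=0$.  The cubic $\ty_1\ty_2\ty_3$ will
then divide the quadratic form~$D$, forcing $D=0$.

\smallskip
\emph{Part I.}  For the upper system, Lemma~\ref{lem:planes}(a) reads
$\dot{\ty}_p=\tilde\ell(\tx)\,\ty_p+\tgamma\,\delta\ty_p$.  By linearity,
$\dot L/L=\tilde\ell(\tx)+\tgamma\,\xi_L$ for every factor~$L$.  Now
$y_i=\kappa H_i/U$ has $d$ linear factors in its numerator and $d-1$ in its
denominator.  Therefore, by \eqref{eq:Phi} and~\eqref{eq:sums},
\[
\dot y_i/y_i=\tilde\ell(\tx)+\tgamma\,(d\,x_i-\delta U/U)=\ell(x)+\gamma x_i .
\]
By Lemma~\ref{lem:planes}(a) for the lower system, this says that $D_j=D_k$.

\smallskip
\emph{Part II.}  Let $L$ be an ordinary factor, say of~$H_i$.  Then
$\beta_i=0$ by~\eqref{eq:rule}, so Lemma~\ref{lem:planes}(b) gives
\[
D=D_j=\dot x_j-\sigma x_j^2-y_i\Lambda(x).
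\]
Along $L=0$, the function $x_j$ is regular, and hence so is~$\dot x_j$.  The
pole of $\Lambda(x)$ is at most simple, and $y_i=\kappa H_i/U$ vanishes to
order $e_L-1\ge1$.  So $D$ has no pole along $L=0$.

\smallskip
\emph{Part III.}  Suppose that $L=\ty_p$ divides~$H_i$.  The plane $\ty_p=0$
is invariant, so the equation $x_j=v$ of Lemma~\ref{lem:map}(a) may be
differentiated on it.  Applying Lemma~\ref{lem:planes}(b) to each of the two
systems, we find that on this plane
\[
\dot x_j=\dot v=\tilde\sigma v^2+\tbeta_p\,vw,\qquad
Q_j(x)=\sigma v^2+(e_L/d)\,\beta_i\,vw .
\]
These are equal by \eqref{eq:rule} and~\eqref{eq:sums}.
\end{proof}

\section{The Classical Morphisms}
\label{sec:classical}

The seven classical coverings $R=-H_1/H_3$ are listed in
Table~\ref{tab:coverings}, normalized as in \cite[Table~1]{Maier}.  The
numeral in the name of each is its degree~$d$.  Table~\ref{tab:sigmas} lists
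the polynomials of \cite[Table~3]{Maier}, rewritten in terms of the
differences~$\ty_p$.  Tables \ref{tab:a} and~\ref{tab:b} list, to the left of
the double rule, the parameters of \cite[Table~4]{Maier}.

\begin{table}[ht]
\caption{The classical coverings.  Here $\omega$ is a primitive cube root of
unity, $z=\tx_1+\omega\tx_2+\bar\omega\tx_3=\ty_3-\bar\omega\ty_1$, and
$\bar z=\ty_3-\omega\ty_1$.}
\label{tab:coverings}
\small
\begin{tabular}{|l|l|l|l|l|l|}
\hline
map & $A$ & $B$ & $H_1$ & $H_2$ & $H_3$\\
\hline\hline
$\mathbf2$ & $1$ & $\ty_3-\ty_1$ & $4\ty_1\ty_3$ & $-\ty_2^2$ & $B^2$\\
$\mathbf3$ & $\ty_3+4\ty_1$ & $\ty_3-8\ty_1$ & $-27\ty_1\ty_3^2$ & $A^3$ & $\ty_2B^2$\\
$\mathbf4$ & $\ty_3+9\ty_1$ & $27\ty_1^2+18\ty_1\ty_3-\ty_3^2$
  & $64\ty_1\ty_3^3$ & $\ty_2A^3$ & $B^2$\\
$\mathbf6$ & $\ty_3^2-16\ty_1\ty_2$ & $(\ty_1-\ty_2)(\ty_3^2+32\ty_1\ty_2)$
  & $-108\ty_1\ty_2\ty_3^4$ & $-A^3$ & $B^2$\\
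$\mathbf6_{\mathbf c}$ & $4z\bar z$ & $4(z^3+\bar z^3)$
  & $432\ty_1^2\ty_2^2\ty_3^2$ & $-A^3$ & $B^2$\\
$\mathbf3_{\mathbf c}$ & $\bar z$ & $z$
  & $3(\omega-\bar\omega)\ty_1\ty_2\ty_3$ & $-A^3$ & $B^3$\\
$\mathbf4_{\mathbf{bq}}$ & $\ty_1-\ty_2$ & $\ty_3^2+4\ty_1\ty_2$
  & $-16\ty_1\ty_2\ty_3^2$ & $-A^4$ & $B^2$\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The polynomials $\Sigma_1,\Sigma_2,\Sigma_3,\Sigma_6$, with
$A,B,H_1$ as in Table~\ref{tab:coverings}.}
\label{tab:sigmas}
\small
\begin{tabular}{|l|l|l|l|l|}
\hline
map & $\Sigma_1$ & $\Sigma_2$ & $\Sigma_3$ & $\Sigma_6$\\
\hline\hline
$\mathbf2$ & $\tx_1+\tx_3$ & $-\ty_2^2$ & $\ty_2^2B$ & $\ty_2^4H_1$\\
$\mathbf3$ & $\tx_1+2\tx_3$ & $\ty_2A$ & $\ty_2^2B$ & $\ty_2^3H_1$\\
$\mathbf4$ & $\tx_1+3\tx_3$ & $\ty_2A$ & $\ty_2B$ & $\ty_2^2H_1$\\
$\mathbf6$ & $\tx_1+\tx_2+4\tx_3$ & $-A$ & $B$ & $H_1$\\
$\mathbf6_{\mathbf c}$ & $2\tx_1+2\tx_2+2\tx_3$ & $-A$ & $B$ & $H_1$\\
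$\mathbf3_{\mathbf c}$ & $\tx_1+\tx_2+\tx_3$ & $-AB$ & $B^3$ & $B^3H_1$\\
$\mathbf4_{\mathbf{bq}}$ & $\tx_1+\tx_2+2\tx_3$ & $-A^2$ & $AB$ & $A^2H_1$\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The parameters $\ta_p$ and $a_i$, and the resulting value
of~$-\tgamma$.}
\label{tab:a}
\small
\begin{tabular}{|l|l|l||l|}
\hline
map & $(\ta_1,\ta_2,\ta_3)$ & $(a_1,a_2,a_3)$ & $-\tgamma$\\
\hline\hline
$\mathbf2$ & $(\ta_1,\ta_2,\ta_1)$ & $(2\ta_1,\,\ta_2,\,2\ta_1+\ta_2-c)$
  & $2\ta_1+\ta_2-c$\\
$\mathbf3$ & $(\ta,\,3\ta-c,\,2\ta)$ & $(3\ta,\,2(3\ta-c),\,3(3\ta-c))$
  & $2(3\ta-c)$\\
$\mathbf4$ & $(\ta,\,\frac12(4\ta-c),\,3\ta)$ & $(4\ta,\,2(4\ta-c),\,3(4\ta-c))$
  & $\frac32(4\ta-c)$\\
$\mathbf6$ & $(\ta,\ta,4\ta)$ & $(6\ta,\,2(6\ta-c),\,3(6\ta-c))$ & $6\ta-c$\\
$\mathbf6_{\mathbf c}$ & $(\ta,\ta,\ta)$ & $(3\ta,\,2(3\ta-c),\,3(3\ta-c))$
  & $3\ta-c$\\
$\mathbf3_{\mathbf c}$ & $(\ta,\ta,\ta)$ & $(3\ta,\,3\ta-c,\,3\ta-c)$
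  & $3\ta-c$\\
$\mathbf4_{\mathbf{bq}}$ & $(\ta,\ta,2\ta)$ & $(4\ta,\,4\ta-c,\,2(4\ta-c))$
  & $4\ta-c$\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The parameters $\tb_p$ and $b_i$, and the resulting $\tbeta_p$
and~$\beta_i$.  Here $\theta=2\tb-c$, $\theta_1=\tb_1+\tb_2-c$, and
$\theta_2=2\tb_1-c$.}
\label{tab:b}
\small
\begin{tabular}{|l|l|l||l|l|}
\hline
map & $(\tb_1,\tb_2,\tb_3)$ & $(b_1,b_2,b_3)$
  & $(\tbeta_1,\tbeta_2,\tbeta_3)$ & $(\beta_1,\beta_2,\beta_3)$\\
\hline\hline
$\mathbf2$ & $(\tb_1,\tb_2,\tb_1)$ & $(c-\tb_2,\,\tb_2,\,2\tb_1+\tb_2-c)$
  & $(\theta_1,\theta_2,\theta_1)$ & $(2\theta_1,\theta_2,0)$\\
$\mathbf3$ & $(\tb,\,3\tb-c,\,c-\tb)$ & $(2c-3\tb,\,3\tb-c,\,3\tb-c)$
  & $(1,0,2)\,\theta$ & $(3,0,0)\,\theta$\\
$\mathbf4$ & $(\tb,\,\frac12(4\tb-c),\,c-\tb)$
  & $\frac12(3c-4\tb,\,4\tb-c,\,4\tb-c)$
  & $(1,0,3)\,\theta/2$ & $(4,0,0)\,\theta/2$\\
$\mathbf6$ & $(\tb,\,\tb,\,\frac14(3c-2\tb))$
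  & $\frac14(5c-6\tb,\,6\tb-c,\,6\tb-c)$
  & $(1,1,4)\,\theta/4$ & $(6,0,0)\,\theta/4$\\
$\mathbf6_{\mathbf c},\mathbf3_{\mathbf c}$ & $(\tb,\tb,\tb)$
  & $(2c-3\tb,\,3\tb-c,\,3\tb-c)$
  & $(1,1,1)\,\theta$ & $(3,0,0)\,\theta$\\
$\mathbf4_{\mathbf{bq}}$ & $(\tb,\,\tb,\,\frac12c)$
  & $\frac12(3c-4\tb,\,4\tb-c,\,4\tb-c)$
  & $(1,1,2)\,\theta/2$ & $(4,0,0)\,\theta/2$\\
\hline
\end{tabular}
\end{table}

\begin{theorem}[{Maier \cite[Theorem~3.1]{Maier}}]
\label{thm:maier}
For each covering in Table~\ref{tab:coverings}, the polynomials of
Table~\ref{tab:sigmas} satisfy $\Sigma_2^3+\Sigma_3^2+\Sigma_6=0$, and the
formulas
\begin{equation}
\label{eq:sigmamap}
x_1=\frac{\Sigma_1}{d},\qquad
x_1-x_2=-\frac{\Sigma_3}{d\,\Sigma_2},\qquad
x_2-x_3=-\frac{\Sigma_6}{d\,\Sigma_2\Sigma_3},\qquad
x_3-x_1=-\frac{\Sigma_2^2}{d\,\Sigma_3}
\end{equation}
define a rational map $x=\Phi(\tx)$.  It is homogeneous of degree~$1$, so it
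induces a rational map $\mathbb P^2_{\tx}\to\mathbb P^2_x$, and it lifts the
covering: $-y_1/y_3=R(-\ty_1/\ty_3)$.  If $c=\tilde c$ and the other
parameters are as in Tables \ref{tab:a} and~\ref{tab:b}, then $\Phi$ is
solution-preserving from $\dot{\tx}=\tilde Q(\tx)$ to $\dot x=Q(x)$.
\end{theorem}

\begin{proof}
We read off from the tables that this is a case of
Theorem~\ref{thm:general}.

\smallskip
\emph{The triples are admissible.}  Put
$(\ty_1,\ty_2,\ty_3)=(-\tilde t,\tilde t-1,1)$ and $s\defeq\ty_1\ty_2$, so
that $(\ty_1-\ty_2)^2=1-4s$.  For
$\mathbf2,\mathbf3,\mathbf4,\mathbf6,\mathbf4_{\mathbf{bq}}$ respectively,
$H_1+H_2+H_3=0$ is the familiar identity
\begin{gather*}
(1+\tilde t)^2-(1-\tilde t)^2=4\tilde t,\qquad
(1-\tilde t)(1+8\tilde t)^2-(1-4\tilde t)^3=27\tilde t,\\
(1+18\tilde t-27\tilde t^2)^2-(1-\tilde t)(1-9\tilde t)^3=64\tilde t,\\
(1-4s)(1+32s)^2-(1-16s)^3=108s,\qquad (1+4s)^2-(1-4s)^2=16s .
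\end{gather*}
For $\mathbf3_{\mathbf c}$ it is the factorization
$\bar z^3-z^3=3(\omega-\bar\omega)\ty_1\ty_2\ty_3$, and for
$\mathbf6_{\mathbf c}$ it is the square of this.  In each row $AB$ is a
product of $d-1$ distinct linear forms, none proportional to a~$\ty_p$, and
$A,B$ occur in $H_2,H_3$ with exponent at least~$2$.  So the triple is
admissible, with $U=AB$.

\smallskip
\emph{The maps \eqref{eq:sigmamap} and \eqref{eq:Phi} agree.}  Let $G$ be the
coefficient of~$H_1$ in the last column of Table~\ref{tab:sigmas}.  In each
row,
\[
(\Sigma_6,\Sigma_2^3,\Sigma_3^2)=G\cdot(H_1,H_2,H_3),\qquad
\Sigma_2\Sigma_3=\pm\,G\,U .
\]
Hence $\Sigma_2^3+\Sigma_3^2+\Sigma_6=0$, and \eqref{eq:sigmamap} says that
$y_i=\mp H_i/(d\,U)$.  In particular $-y_1/y_3=-H_1/H_3=R$.  By
Lemma~\ref{lem:map}(b), the differences $y_i$ for the two maps agree up to a
common constant factor.  Next, in each row
$H_1\propto\ty_1^{m_1}\ty_2^{m_2}\ty_3^{m_3}$ and
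$\Sigma_1=m_1\tx_1+m_2\tx_2+m_3\tx_3$, so the two maps have the same~$x_1$.
Finally, at $\tx=(1,0,0)$ the table gives $\Sigma_2=-m_1^2$ and
$\Sigma_3=m_1^3$, so that \eqref{eq:sigmamap} yields $x_1-x_2=m_1/d$.  By
Lemma~\ref{lem:map}(a), so does~\eqref{eq:Phi}.  The constant factor is
therefore~$1$.

\smallskip
\emph{The parameters obey \eqref{eq:rule}.}  Compare the exponents in
Table~\ref{tab:coverings} with Tables \ref{tab:a} and~\ref{tab:b}.  For
instance, for the map~$\mathbf4$ the forms
$64\ty_1\ty_3^3,\ \ty_2A^3,\ B^2$ require
\[
\ta_1=\tfrac14a_1,\qquad \ta_3=\tfrac34a_1,\qquad \ta_2=\tfrac14a_2,\qquad
-\tgamma=\tfrac34a_2=\tfrac24a_3,
\]
and the same equations with $\tbeta_p,\beta_i,0$ in place of
$\ta_p,a_i,-\tgamma$.  These hold, and the other rows are read in the same
way.
\end{proof}

\section{Complements: Necessity, Further Coverings}
\label{sec:complements}

\subsection{Necessity of the rule}

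The conditions of Theorem~\ref{thm:general} cannot be weakened.

\begin{proposition}
\label{prop:converse}
If the map~\eqref{eq:Phi} of an admissible triple is solution-preserving
between two gDH systems, then $c=\tilde c$ and \eqref{eq:rule} holds.
\end{proposition}

\begin{proof}
Let $L$ divide~$H_i$, and put $\epsilon\defeq e_L/d$.  If $L=\ty_p$, the
upper system restricts on the plane $L=0$ to
\[
\dot v=\tilde\sigma v^2+\tbeta_p\,vw,\qquad \dot w=\tilde c\,vw+\ta_p\,w^2 .
\]
The lower system restricts in the same way on $y_i=0$, and by
Lemma~\ref{lem:map}(a) the map between the planes is
$(v,w)\mapsto(v,\epsilon w)$.  Comparing coefficients gives $c=\tilde c$ and
$(\ta_p,\tbeta_p)=\epsilon\,(a_i,\beta_i)$.

If $L$ is ordinary, then $L=\lambda\ty_1+\mu\ty_2$ with
$\lambda\mu(\lambda-\mu)\neq0$, and
$\xi_L=\tx_3+(\mu-\lambda)\ty_1\ty_2/L$.  So $x_i$ does have a pole along
$L=0$.  Moreover $x_j-\tx_3$ depends only on the~$\ty_p$, so $x_j$ does not
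vanish identically on $L=0$.  As in Part~II above, the only term of~$D_j$
that can have a pole there is $-\beta_ix_jx_i$; hence $\beta_i=0$.  From
$\dot L/L=\tilde\ell(\tx)+\tgamma\,\xi_L$ one has
$\dot\xi_L=-\tgamma\,\xi_L^2+O(1/L)$.  Therefore
$D_i=-\epsilon(\tgamma+\epsilon a_i)\,\xi_L^2+O(1/L)$, and
$-\tgamma=\epsilon a_i$.
\end{proof}

\subsection{The semiclassical and nonclassical coverings}

Theorem~3.2 of~\cite{Maier} concerns four more coverings, which are taken
from Vid\=unas's classification~\cite{Vidunas} and written out in
\cite[Tables 1,~2]{Maier}.  Each is an admissible triple whose ordinary
factors have multiplicities $N,3,2$ in $H_1,H_2,H_3$ respectively.  In
Table~\ref{tab:further}, $\Upsilon$~is the product of the ordinary factors
of~$H_1$.  For~$\mathbf{10}$, the remaining factor $\ty_2$ divides $H_2$
once.

\begin{table}[ht]
\caption{Four further coverings.  In each case $c=\tilde c$ and
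$b_i=\tb_p=c/2$ for all $i,p$.}
\label{tab:further}
\small
\begin{tabular}{|l|l|l|l||l|}
\hline
map & $H_1$, up to a constant & $(\ta_1,\ta_2,\ta_3)$ & $(a_1,a_2,a_3)$
  & $\tgamma$\\
\hline\hline
$\mathbf{12}_{\mathbf{bq}}$ & $\ty_1\ty_2\ty_3^2\,\Upsilon^8$
  & $-(1,1,2)\,c/4$ & $-(3,8,12)\,c$ & $2c$\\
$\mathbf{12}_{\mathbf c}$ & $\ty_1\ty_2\ty_3\,\Upsilon^9$
  & $-(1,1,1)\,c/6$ & $-(2,6,9)\,c$ & $3c/2$\\
$\mathbf{10}$ & $\ty_1\ty_3^2\,\Upsilon^7$
  & $-(3,7,6)\,c/5$ & $-(6,14,21)\,c$ & $21c/5$\\
$\mathbf{24}_{\mathbf c}$ & $\ty_1\ty_2\ty_3\,\Upsilon^7$
  & $-(1,1,1)\,c/4$ & $-(6,14,21)\,c$ & $7c/4$\\
\hline
\end{tabular}
\end{table}

All the $\beta_i$ and $\tbeta_p$ are zero, and the tabulated values
satisfy~\eqref{eq:rule}.  So by Theorem~\ref{thm:general}, each covering
gives a morphism of DH systems.  If
$H_1\propto\ty_1^{m_1}\ty_2^{m_2}\ty_3^{m_3}\Upsilon^N$, its first component
is
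\begin{equation}
\label{eq:further}
x_1=\frac1d\left(m_1\tx_1+m_2\tx_2+m_3\tx_3+N\,\frac{\delta\Upsilon}{\Upsilon}\right),
\end{equation}
and it has the form~\eqref{eq:sigmamap} with the rational functions
$\Sigma_1=d\,x_1$, $\Sigma_2=d^2y_2y_3$, $\Sigma_3=-d^3y_2y_3^2$,
$\Sigma_6=d^6y_1y_2^2y_3^3$.

\begin{remark*}
This recovers \cite[Theorem~3.2]{Maier}, apart from some misprints in the
arXiv text.  The last term of~\eqref{eq:further} is printed there with the
opposite sign.  The vector $(\ta_1,\ta_2,\ta_3)$ for~$\mathbf{10}$ is printed
as $-(3,7,3)\,c/8$, which Proposition~\ref{prop:converse} excludes for
$c\neq0$.  Also, in the $\mathbf{12}_{\mathbf{bq}}$ and
$\mathbf{24}_{\mathbf c}$ rows of Table~5 there, two of the $\tx_p$ are
interchanged relative to the coverings.  For $\mathbf{24}_{\mathbf c}$ this
is harmless, the upper system being symmetric.  None of these points affects
Theorem~\ref{thm:maier}.
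\end{remark*}

\end{document}
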